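\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\bR{{\mathbb R}}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\var{{\rm Var}}
\newcommand\tr{{\rm tr}}
\newcommand\wh{\widehat}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}\Large Convex risk minimization for a random tensor model\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the asymptotic training objective and test score of ridge-penalized estimators with a convex Lipschitz loss and arbitrary labels. Besides normalization, we assume only that quadratic forms in the feature vector concentrate. The test score is a fixed, generally non-Gaussian, linear form plus independent Gaussian noise, and an explicit convex program determines both parts. The result covers symmetric random tensors of degree $d$ in $n$ variables in the optimal range $d^2=o(n)$, and kernel logistic regression on the cube with $N\asymp n^d$ observations for every fixed $d$. It also shows that $(2+o(1))\binom nd$ random points of the cube support a $d$-wise independent distribution.
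\end{abstract}

\section{Introduction}

We are concerned with the large-dimensional behaviour of the estimator $\wh w$ that minimizes
\begin{equation}\label{erm}
\wh L(w)=\frac1N\sum_{k=1}^N\ell(\ip{\phi_k}{w},y_k)+\frac{|w|^2}{2N},\qquad w\in\bR^p,
\end{equation}
where $(\phi_k,y_k)$ are independent copies of a pair $(\phi,y)$ and $\ell$ is convex in its first argument. Logistic regression, support vector machines, robust regression and their kernel versions have this form. The problem is to find $\min\wh L$ and the law of the test score $\ip\phi{\wh w}$ when $\phi$ consists of polynomial features whose number is comparable to $N$. The basic example is a multiple of the following vector, introduced in \cite{BVZ}.

\begin{definition}\label{RT}\normalfont
Let $X_1,\ldots,X_n$ be independent random variables with mean $0$ and variance $1$. The random tensor of degree $d$ is the vector $x\in\bR^p$, $p=\binom nd$, with entries $X^I=\prod_{i\in I}X_i$, where $I\subseteq\{1,\ldots,n\}$ and $|I|=d$.
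\end{definition}

Yaskov \cite{Y} proved a variance bound for quadratic forms in $x$ that has the right dependence on $d$. He deduced the Marchenko-Pastur (MP) law for the sample covariance matrix in the optimal range $d^2=o(n)$. See \cite{CM}, \cite{X} for recent extensions. For the square loss, $\wh w$ is expressed through the resolvent of this matrix, and kernel ridge regression is understood at every scale $N\asymp n^d$ \cite{XHM}. For other losses, $\wh w$ is defined only implicitly.

For Gaussian features or independent coordinates, problem \eqref{erm} has been solved by leave-one-out arguments \cite{EK}, \cite{SC}, by message passing \cite{DM} and by Gordon's inequality \cite{TAH}. The universality theorems of \cite{HL}, \cite{MS} reach further models, but they rest on the asymptotic normality of $\ip\phi w$ for all relevant $w$. This fails for tensors of degree $d\geqslant2$, as the coordinate $X_1X_2$ shows. The closest results known to us are the following two. Wen, Hu, Lu, Fan and Misiakiewicz \cite{W} treat random features with $N\asymp n^2$, and prove that Gaussian equivalence holds once a low-dimensional non-Gaussian component is kept. Yaakoubi, Louart, Tiomoko and Liao \cite{YLTL} (see also \cite{ML}) describe the test score as a non-Gaussian linear form plus Gaussian noise, for data satisfying concentration of measure. They obtain a min-max formula for the parameters by a heuristic extension of Gordon's inequality. The shape of our answer is thus due to these authors. To the best of our knowledge, the problem has been open for $d\geqslant3$ and for growing $d$.

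We solve it under the hypothesis that gives the MP law in \cite{Y}, namely the concentration of quadratic forms. The main observation is that, under this hypothesis, every map $w\mapsto\e f(\ip\phi w,y)\phi$ has a Jacobian close to a scalar multiple of $\e\phi\phi^\top$. By the Efron-Stein inequality, such a map is nearly affine on the distribution of $\wh w$. The optimality condition for \eqref{erm} then becomes Stein's characterization of the normal law. Removing one observation is a device taken from \cite{EK}, and applying a Poincar\'e inequality to a gradient is in the spirit of \cite{Ch}. We never remove a coordinate, so the coordinates need not be independent. We treat quadratic penalties only.

The theorems are stated in Section \ref{results} and proved in Section \ref{proofs}. The proofs of three technical lemmas form the Supplementary Material.

\section{Main results}\label{results}

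All objects, including $p$, $\ell$ and the law of $(\phi,y)$, may depend on $N$, and limits are taken as $N\to\infty$. The letters $C,c$ denote positive constants independent of $N$. We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_2$ for the $L_2$ norm. The label $y$ takes values in any measurable space and may depend on $\phi$ in any way. The pair $(\phi,y)$, the sample and a standard normal variable $Z$ are independent. Put $\Sigma=\e\phi\phi^\top$ and $S=N\Sigma$. We use two assumptions.

\smallskip
(A) $\phi^\top A\phi-\tr(A\Sigma)\to0$ in probability for every sequence of matrices with $\|A\|\leqslant1$.

(B) $\tr\,\Sigma\leqslant C$, $\|S\|\leqslant C$, $\e\ell(0,y)^2\leqslant C$, and $\ell(\cdot,y)$ is convex and $C$-Lipschitz.
\smallskip

For $\mu\in\bR^p$, $\alpha\in\bR$ and $\beta\geqslant0$, let
\[M(\mu,\alpha,\beta)=\inf_{\|\xi\|_2\leqslant\beta}\e\ell(\ip\phi\mu+\alpha Z+\xi,y).\]
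Here the random variable $\xi$ may depend on $(\phi,y,Z)$. By Jensen's inequality, further randomness would not change the infimum. For $T\in\bR^{p\times p}$, put $\alpha(T)=|\Sigma^{1/2}T|$ and $\beta(T)=N^{-1/2}\tr(\Sigma^{1/2}T)$, and define
\begin{equation}\label{prog}
\cF(\mu,T)=M(\mu,\alpha(T),\beta(T))+\frac{|\mu|^2+|T|^2}{2N},\qquad \cL=\min_{\mu,\,T:\,\beta(T)\geqslant0}\cF(\mu,T).
\end{equation}
The function $M$ is jointly convex and even in $\alpha$, hence nondecreasing in $\alpha\geqslant0$. So $\cF$ is strongly convex with modulus $1/N$ and has a unique minimizer $(\mu_*,T_*)$. Put $\alpha_*=\alpha(T_*)$.

\begin{theorem}\label{th1}
If {\rm(A)} and {\rm(B)} hold, then
\begin{equation}\label{val}
\min\wh L-\cL\to0\quad\text{in probability.}
\end{equation}
Moreover, if $\chi(h,y)$ is $C$-Lipschitz in $h$ and $\chi(0,y)$ is integrable, then
\begin{equation}\label{score}
\e\big[\chi(\ip\phi{\wh w},y)\,\big|\,\wh w\big]-\e\chi(\ip\phi{\mu_*}+\alpha_*Z,y)\to0\quad\text{in probability.}
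\end{equation}
\end{theorem}

The proof shows that $\mu_*$ describes the mean of the estimator, $T_*T_*^\top$ its covariance, and $\xi$ the gap between training and test scores. If $y=\pm1$ and $\alpha_*\geqslant c$, then \eqref{score} also gives the classification error.

Suppose that $\phi=x/\sqrt{\lambda N}$, where $\e xx^\top=I_p$ and $\lambda>0$ is fixed. In the variable $\theta=w/\sqrt{\lambda N}$, the objective is $N^{-1}\sum_k\ell(\ip{x_k}\theta,y_k)+\lambda|\theta|^2/2$. The best $T$ is a multiple of $I_p$, and
\begin{equation}\label{iso}
\cL=\inf\Big\{\e\ell(\ip xm+\alpha Z+\xi,y)+\frac\lambda2(|m|^2+\alpha^2):\ m\in\bR^p,\ \|\xi\|_2\leqslant\alpha\sqrt{p/N}\Big\}.
\end{equation}
For tensors, this formula has exactly the same range of validity as the MP law in \cite{Y}.

\begin{theorem}\label{th2}
Let $x$ be as in Definition \ref{RT}, $p/N\to\rho>0$ and $\phi=x/\sqrt{\lambda N}$. If
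\begin{equation}\label{cond}
d\,\e X_i^2{\bf1}(dX_i^2>n)\to0\quad\text{and}\quad\frac{d^2}n\e X_i^4{\bf1}(dX_i^2\leqslant n)\to0\quad\text{uniformly in }i,
\end{equation}
then \eqref{val} and \eqref{score} hold for all labels and all losses allowed by {\rm(B)}. Conversely, let the $X_i$ be copies of a fixed variable $X$ with $\p(X^2=1)<1$. If \eqref{val} holds for $\ell(h,y)=yh$ and all labels $y\in\{-1,0,1\}$, then \eqref{cond} holds.
\end{theorem}

For uniformly bounded fourth moments, \eqref{cond} means $d^2=o(n)$. The products of degree less than $d$ may be appended to $x$, since they add only $o(p)$ coordinates and so preserve (A). If $y$ depends only on $X_1,\ldots,X_r$ and on independent noise, Jensen's inequality shows that the optimal $m$ involves only products of these variables. The program then has bounded dimension, and $\ip xm$ is in general not Gaussian.

Next we consider a fixed inner-product kernel. Let $X$ be uniform on $\{-1,1\}^n$, and let $K(t)=\sum_{j\geqslant0}c_jt^j$ with $c_j\geqslant0$ and $K''(1)<\infty$. Then $K(\ip X{X'}/n)=\sum_Is_{|I|}X^IX'^I$ with $s_j\geqslant0$, and \eqref{erm} with $\phi=(\sqrt{s_{|I|}}X^I)_I$ is the associated kernel machine. The degrees below $d$ violate (B) when $N\asymp n^d$, but they turn out to contribute no noise.

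\begin{theorem}\label{th3}
Fix $d\geqslant1$ and let $N\asymp n^d$. Let $y\in\{-1,1\}$ satisfy $c\leqslant\p(y=1|X)\leqslant1-c$, and let $\ell(h,y)=\ell_0(yh)$ for a fixed nonconstant convex Lipschitz function $\ell_0\geqslant0$. In the definitions of $\alpha(T)$ and $\beta(T)$, replace the entries of $\Sigma$ of degree less than $d$ by zero. Then \eqref{val} holds. If $\ell_0$ is strictly convex, then \eqref{score} holds as well.
\end{theorem}

This covers kernel logistic regression completely. For the hinge loss, Theorem \ref{th3} gives only \eqref{val}, whereas Theorems \ref{th1} and \ref{th2} give both conclusions.

Our last result extends Wendel's threshold \cite{We} to vectors with no symmetry.

\begin{theorem}\label{th4}
Let $x_1,\ldots,x_N$ be independent copies of $x\in\bR^p$, where $p/N\to\rho>0$, $\e x=0$ and $\e xx^\top=I_p$. Suppose that $x/\sqrt N$ satisfies {\rm(A)} and $\e|\ip xv|\geqslant c|v|$ for all $v$. Then the probability that $0$ is an interior point of the convex hull of the $x_k$ tends to $1$ if $\rho<1/2$, and to $0$ if $\rho>1/2$.
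\end{theorem}

The theorem applies to $x=(X^I)_{1\leqslant|I|\leqslant d}$ for fixed $d$ and bounded fourth moments. On the cube, $0$ lies in the hull exactly when the sample points support a $d$-wise independent distribution with uniform marginals. Austrin and H{\aa}stad \cite{AH} proved that $C_dn^d\log n$ points suffice for this, and $Cn^2$ points when $d=2$. The bound $C_dn^d$ follows from \cite{HLO}. Theorem \ref{th4} shows that $(2+\varepsilon)\binom nd$ points suffice for every $d$, and that the constant $2$ is optimal for the interior of the hull.

\section{Proofs}\label{proofs}

We use three standard facts. The first is the Efron-Stein inequality. If $Y$ is a symmetric vector-valued function of the observations and $Y^\circ$ does not depend on the first one, then
\begin{equation}\label{es}
\e|Y-\e Y|^2\leqslant N\,\e|Y-Y^\circ|^2.
\end{equation}
Second, by symmetrization and contraction \cite{LT}, independent copies $\zeta_k$ of a random vector $\zeta$ satisfy
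\begin{equation}\label{sym}
\e\sup_{|v|\leqslant1}\frac1N\sum_{k=1}^N|\ip{\zeta_k}v|\leqslant\sup_{|v|\leqslant1}\e|\ip\zeta v|+4\sqrt{\e|\zeta|^2/N}.
\end{equation}
The third is hypercontractivity \cite{MOO}. A multilinear polynomial $q$ of fixed degree in independent standardized variables with bounded fourth moments satisfies $\e q^4\leqslant C\|q\|_2^4$, and hence $\e|q|\geqslant c\|q\|_2$.

\begin{lemma}\label{red}
It is enough to prove Theorem \ref{th1} when
\begin{equation}\label{smooth}
|\phi|\leqslant C,\qquad \ell(0,y)=0,\qquad |\ell'|+\ell''\leqslant C,\qquad |\ell'''|+|\ell''''|\leqslant C\ell'',
\end{equation}
where primes denote derivatives in the first argument.
\end{lemma}

The proof is in the Supplementary Material. The last condition in \eqref{smooth} is a form of self-concordance in the sense of \cite{Ba}. If $|\phi|\leqslant C$, then (A) says that
\[\delta:=\sup_{\|A\|\leqslant1}\var(\phi^\top A\phi)\to0.\]

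\begin{lemma}\label{key}
Assume {\rm(A)}, {\rm(B)} and $|\phi|\leqslant C$.

{\rm(a)} If $\eta$ is a random variable with $|\eta|\leqslant C$, then $J=N\e[\eta\phi\phi^\top]-(\e\eta)S$ satisfies $\|J\|\leqslant C$ and $|J|^2\leqslant CN\sqrt\delta$.

{\rm(b)} Let $v_j$ be at most $N$ independent copies of $\phi$, and let $G$ be a random symmetric matrix with $\|G\|\leqslant1$. If $\phi$ is independent of $(G,(v_j))$, then $\e\sum_j\ip\phi{Gv_j}^4\to0$.
\end{lemma}

\begin{proof}
(a) We have $-CS\preceq J\preceq CS$, and
\[\tr(AJ)=N\e\big[\eta(\phi^\top A\phi-\tr(A\Sigma))\big]\leqslant CN\sqrt\delta\,\|A\|.\]
Take $A=J$.

(b) Put $W=\sum_jGv_jv_j^\top G$. Then $\e\,\tr W^2\leqslant CN+N^2\tr\,\Sigma^2\leqslant CN$. Fix $L>0$ and let $\Pi$ be the spectral projection of $W$ for the eigenvalues above $L$. Since the vectors are bounded,
\[\e\sum_j\ip\phi{\Pi Gv_j}^4\leqslant C\,\e\sum_j\ip\phi{\Pi Gv_j}^2\leqslant\frac CN\e\,\tr(\Pi W)\leqslant\frac CL.\]
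Now condition on $G$ and the $v_j$, and put $z_j=(I-\Pi)Gv_j$. For all signs $\epsilon_j$, the matrix $A=\sum_j\epsilon_jz_jz_j^\top$ has norm at most $L$. Averaging $\var(\phi^\top A\phi)\leqslant L^2\delta$ over the signs gives $\sum_j\var(\ip\phi{z_j}^2)\leqslant L^2\delta$. Also, $\sum_j(\e\ip\phi{z_j}^2)^2\leqslant C/N$. So the sum in (b) is at most $C(1/L+L^2\delta+1/N)$, and $L$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Assume \eqref{smooth}. We regard $\phi$ as part of the label, and omit the label from $\ell$ and other functions when it is clear. We write $U\approx V$ if $\e|U-V|^2\to0$. For a function $f(h,y)$ and a nonrandom vector $v$, put
\[\overline f(v)=\e f(\ip\phi v,y),\qquad F_f(v)=N\,\e[f(\ip\phi v,y)\phi].\]
For any random variable $\eta$, we have
\begin{equation}\label{bessel}
|\e[\eta\phi]|^2\leqslant\|\Sigma\|\,\e\eta^2\leqslant C\e\eta^2/N.
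\end{equation}
The functions and matrices below may depend on $N$, so all estimates are uniform under the stated bounds.

\smallskip
\emph{Step 1: removing one observation.} Write $w=\wh w$, and let $w^\circ$ minimize \eqref{erm} with the first summand deleted. Put $\Delta=w-w^\circ$, $h_j=\ip{\phi_j}w$, $h_j^\circ=\ip{\phi_j}{w^\circ}$, $u_j=h_j-h_j^\circ$, $g=\ell'(h_1)$ and
\[b_j=\ell''(h_j),\qquad b_j^\circ=\ell''(h_j^\circ),\qquad \bar b_j=\int_0^1\ell''(h_j^\circ+su_j)\,ds.\]
Sums without limits run over $j\geqslant2$. For nonnegative weights $a=(a_j)$, let $G[a]=(I+\sum a_j\phi_j\phi_j^\top)^{-1}$. Put $G^\circ=G[b^\circ]$, which does not depend on the first observation, and $G=(I+\sum_{j=1}^Nb_j\phi_j\phi_j^\top)^{-1}$. Since $V^\top(I+VV^\top)^{-1}V\preceq I$ for every matrix $V$,
\begin{equation}\label{el}
z^\top G^\circ z\leqslant\sum b_j^\circ r_j^2\quad\text{whenever}\quad z=\sum b_j^\circ r_j\phi_j.
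\end{equation}

Subtracting the optimality condition for $w^\circ$ from the condition $w=-\sum_{j=1}^N\ell'(h_j)\phi_j$, we get
\[\Delta=-g\,G[\bar b]\phi_1.\]
Hence $|\Delta|\leqslant C$ and $|u_j|\leqslant C$. Also,
\[\e|w|^2=-N\e[gh_1]\leqslant CN(\e|h_1^\circ|+1)\leqslant C\sqrt{N\e|w^\circ|^2}+CN,\]
which gives $\e|w|^2+\e|w^\circ|^2\leqslant CN$.

Let $a$ be either $b$ or $\bar b$. By \eqref{smooth}, $a_j=b_j^\circ(1+\eta_j)$ with $|\eta_j|\leqslant C|u_j|$ and $c\leqslant1+\eta_j\leqslant C$. So $cG^\circ\preceq G[a]\preceq CG^\circ$, and
\begin{equation}\label{energy}
\sum b_j^\circ u_j^2\leqslant C\Delta^\top G[\bar b]^{-1}\Delta\leqslant C.
\end{equation}
Put $\tilde u_j=\phi_j^\top G^\circ\phi_1$ and $e_a=(G[a]-G^\circ)\phi_1=-G[a]\sum b_j^\circ\eta_j\tilde u_j\phi_j$. By \eqref{el} and \eqref{energy},
\[|e_a|^2\leqslant e_a^\top(G^\circ)^{-1}e_a\leqslant C\sum b_j^\circ\eta_j^2\tilde u_j^2\leqslant C\max_{j\geqslant2}\tilde u_j^2.\]
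The mean of the right-hand side tends to $0$ by Lemma \ref{key}(b). Thus
\begin{equation}\label{loo}
G[b]\phi_1\approx G^\circ\phi_1,\qquad \Delta=-gG^\circ\phi_1+e,\qquad |e|\leqslant C,\qquad \e[e^\top(G^\circ)^{-1}e]\to0.
\end{equation}

\emph{Step 2: concentration of scalar statistics.} If $z$ does not depend on the first observation and $z^\top G^\circ z\leqslant C/N$, then
\begin{equation}\label{lin}
N\e\ip z\Delta^2\to0.
\end{equation}
Indeed, $\e\ip z{G^\circ\phi_1}^2\leqslant C/N^2$ and $\ip ze^2\leqslant(C/N)\,e^\top(G^\circ)^{-1}e$.

If $|f'|+|f''|\leqslant C$, then $\overline f(w)-\overline f(w^\circ)=\ip z\Delta+O(1/N)$ with $z=F_{f'}(w^\circ)/N$. By \eqref{bessel}, \eqref{lin} and \eqref{es},
\begin{equation}\label{concf}
\overline f(w)\approx\overline f(w^\circ)\approx\e\overline f(w).
\end{equation}
By mollification, \eqref{concf} holds for all $f$ that are $C$-Lipschitz in $h$.

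Now let $B$ be nonrandom with $\|B\|\leqslant C$. Put $D=\Sigma B$, so that $\|D\|\leqslant C/N$. We claim that $N\e(\tr\,D(G-G^\circ))^2\to0$. The matrix $G-G[b]$ has rank at most one and contributes $O(1/N)$ to the trace. With $E=\sum(b_j-b_j^\circ)\phi_j\phi_j^\top$, we have
\[G[b]-G^\circ=-G^\circ EG^\circ+G^\circ E\,G[b]\,EG^\circ.\]
The last matrix is positive semidefinite. By \eqref{el} and \eqref{energy}, its trace is at most $C\tr(EG^\circ E)\leqslant C\sum b_j^\circ u_j^2|\phi_j|^2\leqslant C$, so it also contributes $O(1/N)$. Finally, put $t_j=\phi_j^\top G^\circ DG^\circ\phi_j=O(1/N)$. As $b_j-b_j^\circ=\ell'''(h_j^\circ)u_j+O(b_j^\circ u_j^2)$, we get
\[\tr(DG^\circ EG^\circ)=\ip z\Delta+O(1/N),\qquad z=\sum\ell'''(h_j^\circ)t_j\phi_j.\]
By \eqref{el}, $z^\top G^\circ z\leqslant C/N$, so \eqref{lin} proves the claim. Together with \eqref{es} and (A), the claim yields
\begin{equation}\label{concq}
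\phi_1^\top BG^\circ\phi_1\approx\tr(BG^\circ\Sigma)\approx\e\,\tr(BG\Sigma).
\end{equation}

\emph{Step 3: the inverse Hessian.} Put $\kappa=\e\,\tr(G\Sigma)\leqslant C$. Let $\pi$ be the inverse of the map $h\mapsto h+\kappa\ell'(h)$, and let $\psi=\ell'\circ\pi$. Then $\pi$ is $1$-Lipschitz, $\psi'=\ell''(\pi)/(1+\kappa\ell''(\pi))$, and $\psi,\psi',\psi''$ are bounded. By \eqref{loo} and \eqref{concq}, $h_1+\kappa g\approx h_1^\circ$. Therefore,
\begin{equation}\label{prox}
h_1\approx\pi(h_1^\circ),\qquad g\approx\psi(h_1^\circ),\qquad \frac{b_1}{1+\kappa b_1}\approx\psi'(h_1^\circ).
\end{equation}
Define
\[\nu=\e\overline{\psi'}(w),\qquad \sigma^2=\e\overline{\psi^2}(w),\qquad R=(I+\nu S)^{-1}.\]
Multiply the identity $I=G+\sum_{j=1}^Nb_jG\phi_j\phi_j^\top$ by $D=R\Sigma B$ and take expected traces. The Sherman-Morrison formula and \eqref{loo}--\eqref{prox} give
\[\tr D=\e\,\tr(DG)+\e\,\frac{b_1\phi_1^\top(ND)G[b]\phi_1}{1+b_1\phi_1^\top G[b]\phi_1}=\e\,\tr\big((I+\nu S)DG\big)+o(1).\]
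In other words,
\begin{equation}\label{de}
\e\,\tr(BG\Sigma)=\tr(BR\Sigma)+o(1).
\end{equation}

\emph{Step 4: linearization.} Let $|f|+|f'|+|f''|\leqslant C$ and $\nu_f=\e\overline{f'}(w)$. We show that
\begin{equation}\label{incr}
F_f(w)-F_f(w^\circ)\approx\nu_fS\Delta.
\end{equation}
By Lemma \ref{key}(a), the Jacobian of $F_f$ at $w^\circ$ is $\overline{f'}(w^\circ)S+J$, where $J$ does not depend on the first observation, $\|J\|\leqslant C$ and $|J|^2\leqslant CN\sqrt\delta$. So $\e|JG^\circ\phi_1|^2\leqslant C\sqrt\delta$, and $J\Delta\approx0$ by \eqref{loo}. By \eqref{concf}, $\overline{f'}(w^\circ)\approx\nu_f$. By \eqref{bessel}, the mean square of the Taylor remainder is at most
\[CN\e\ip\phi\Delta^4\leqslant CN\e\ip\phi{G^\circ\phi_1}^4+C\e|e|^2.\]
This tends to $0$ by \eqref{loo} and by Lemma \ref{key}(b), applied to $N$ fresh copies of $\phi$. Thus \eqref{incr} holds. Put $\mu=\e w$. Applying \eqref{es} to $F_\psi(w)-\nu Sw$, we obtain
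\begin{equation}\label{aff}
\e|F_\psi(w)-\e F_\psi(w)-\nu S(w-\mu)|^2=o(N).
\end{equation}

\emph{Step 5: Stein's identity.} Let $\Phi:\bR^p\to\bR^p$ be a nonrandom map such that $\e|\Phi(w^\circ)|^2\leqslant CN$ and $\Phi(w)-\Phi(w^\circ)\approx B\Delta$, with $B$ as above. By the optimality condition and symmetry, $N^{-1}\e\ip w{\Phi(w)}=-\e[g\ip{\phi_1}{\Phi(w)}]$. By \eqref{loo}, \eqref{concq} and \eqref{de},
\[\ip{\phi_1}{\Phi(w)}\approx\ip{\phi_1}{\Phi(w^\circ)}-g\,\tr(BR\Sigma).\]
The first term on the right is bounded in $L_2$. So we may replace $g$ by $\psi(h_1^\circ)$ and integrate out the first observation. Replacing $w^\circ$ by $w$ afterwards costs $O(N^{-1/2})$, and we arrive at
\begin{equation}\label{master}
N^{-1}\e\ip{w+F_\psi(w)}{\Phi(w)}=\sigma^2\tr(BR\Sigma)+o(1).
\end{equation}
Constant maps $\Phi$ of length $\sqrt N$ give
\begin{equation}\label{mean}
|\mu+\e F_\psi(w)|=o(\sqrt N).
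\end{equation}
By \eqref{aff} and \eqref{mean}, we may replace $w+F_\psi(w)$ in \eqref{master} by $R^{-1}(w-\mu)$. Put
\[T=\sigma S^{1/2}R,\qquad \alpha=\alpha(T),\qquad \beta=\beta(T).\]
Then $\alpha^2=\sigma^2\tr(RSR\Sigma)$, and $\beta=\sigma\kappa+o(1)$ by \eqref{de}. Taking $\Phi(v)=R(v-\mu)$ and then $\Phi=RF_f$, we get
\begin{align}
\e|w-\mu|^2&=|T|^2+o(N),\label{norm}\\
\e\big[\ip\phi{w-\mu}f(\ip\phi w)\big]&=\alpha^2\,\e f'(\ip\phi w)+o(1).\label{stein}
\end{align}

Let $\chi$ have bounded derivatives of orders $1,2,3$. Put $m=\ip\phi\mu$ and
\[f(h)=\int_0^1\e_Z\chi'\big(m+t(h-m)+\sqrt{1-t^2}\,\alpha Z\big)\,dt.\]
Then $f,f',f''$ are bounded. Gaussian integration by parts shows that
\[(h-m)f(h)-\alpha^2f'(h)=\chi(h)-\e_Z\chi(m+\alpha Z).\]
Put $H=\ip\phi\mu+\alpha Z$. By \eqref{stein}, \eqref{concf} and mollification,
\begin{equation}\label{law}
\overline\chi(w)\approx\e\chi(H,y)\quad\text{for every $\chi$ that is $C$-Lipschitz in $h$.}
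\end{equation}

\emph{Step 6: identification with the program.} Put $\Psi=\psi(H)$ and $\xi=-\kappa\Psi$. Then $H+\xi=\pi(H)$ and $\ell'(H+\xi)=\Psi$. By \eqref{law} and \eqref{mean},
\begin{equation}\label{kkt}
\|\Psi\|_2=\sigma+o(1),\qquad \e[\Psi Z]=\alpha\,\e\psi'(H)=\alpha\nu+o(1),\qquad |\mu+N\e[\Psi\phi]|=o(\sqrt N).
\end{equation}
For the last relation, take a unit vector $v$, put $\eta=\sqrt N\ip\phi v$ and apply \eqref{law} to $\psi\eta{\bf1}(|\eta|\leqslant L)$. The truncation costs at most $C/L$, because $\e\eta^2\leqslant C$.

Let $V=\e\ell(H+\xi)+(|\mu|^2+|T|^2)/(2N)$. By \eqref{prox}, \eqref{norm} and \eqref{law}, $\e\min\wh L=V+o(1)$. Deleting the first summand changes $N\min\wh L$ by an amount between $\ell(h_1)$ and $\ell(h_1^\circ)$. So $\var(\min\wh L)\leqslant C/N$ by \eqref{es}. Since $\|\xi\|_2=\beta+o(1)$ and $\ell$ is Lipschitz, we also have $\cL\leqslant V+o(1)$.

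For the opposite bound, note that $\cF(\mu_*,T_*)\leqslant\cF(0,0)=0$ forces $|\mu_*|^2+|T_*|^2\leqslant CN$. Let $\|\xi_*\|_2\leqslant\beta(T_*)$. By the convexity of $\ell$ and \eqref{kkt},
\begin{align*}
&\e\ell(\ip\phi{\mu_*}+\alpha_*Z+\xi_*)-\e\ell(H+\xi)\\
&\qquad\geqslant\e\big[\Psi\big(\ip\phi{\mu_*-\mu}+(\alpha_*-\alpha)Z+\xi_*-\xi\big)\big]\\
&\qquad\geqslant-N^{-1}\ip\mu{\mu_*-\mu}+\nu\alpha(\alpha_*-\alpha)-\sigma(\beta(T_*)-\beta)+o(1).
\end{align*}
We have $\alpha\alpha_*\geqslant\tr(T^\top\Sigma T_*)$ and $\nu ST-\sigma S^{1/2}=-T$. Hence the terms in $\nu$ and $\sigma$ add up to at least $-N^{-1}\tr(T^\top(T_*-T))$. Adding the penalties and minimizing over $\xi_*$, we conclude that
\[\cL\geqslant V+\frac{|\mu_*-\mu|^2+|T_*-T|^2}{2N}+o(1).\]
Thus $\cL=V+o(1)$, which proves \eqref{val}. Moreover, $\|\ip\phi{\mu_*-\mu}\|_2\to0$ and $\alpha_*-\alpha\to0$, so \eqref{law} gives \eqref{score}.
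\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Theorem 2.2 of \cite{Y} states that $\var(x^\top Ax)\leqslant64K_np\,|A|^2d^2/n$, where $K_n=\max_i\e X_i^4$ and $n\geqslant\max\{16d,2K_nd^2\}$. The proof of Theorem 2.3 there deduces that, under \eqref{cond}, $(x^\top Ax-\tr A)/p\to0$ in probability for positive semidefinite $A$ with $\|A\|\leqslant1$. Symmetrizing a general matrix and splitting it into positive and negative parts gives (A). So Theorem \ref{th1} applies.

For the converse, let $y=\epsilon{\bf1}(|x|^2\leqslant p)$, where $\epsilon$ is an independent uniform sign. Then $\min\wh L=-|\sum_ky_kx_k|^2/(2\lambda N^2)$. The off-diagonal part of this expression has mean $0$ and variance $O(1/N)$. Hence
\[\min\wh L=-\frac{\e|x|^2{\bf1}(|x|^2\leqslant p)}{2\lambda N}+o_\p(1),\qquad\text{whereas}\qquad \cL=-\frac{p\,\p(|x|^2\leqslant p)}{2\lambda N}\]
by \eqref{iso}. So \eqref{val} implies $\e(1-|x|^2/p)_+\to0$. As $\e|x|^2=p$, it follows that $|x|^2/p\to1$ in probability. Now $|x|^2$ is the elementary symmetric polynomial of order $d$ in the $X_i^2$. By Theorem 2.4 of \cite{Y}, this law of large numbers is equivalent to \eqref{cond}.
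\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Discard the coordinates with $s_{|I|}=0$. Write $\phi=(\phi^-,\phi^+)$ for the parts of degree less than $d$ and at least $d$. The dimension of $\phi^-$ is $o(N)$.

We first check (A) and (B) for $\phi^+$. We have $|\phi|^2=\sum_j\binom njs_j=K(1)$, so $s_j\leqslant C/N$ for $d\leqslant j\leqslant n-d$. For $j>n-d$, the coefficient $s_j\leqslant K(1)\e|n^{-1}\sum_iX_i|^{n-d}$ is exponentially small. This gives (B). Let $D_i$ be the increment of $\phi$ when $X_i$ is flipped. Then
\[|D_i|^2=2K(1)-2K(1-2/n),\qquad \ip{D_i}{D_j}=K(1)-2K(1-2/n)+K(1-4/n)\quad(i\neq j).\]
These quantities are $O(1/n)$ and $O(1/n^2)$, so the Gram matrix of the $D_i$ has norm $O(1/n)$. For symmetric $A$ with $\|A\|\leqslant1$, the Poincar\'e inequality on the cube gives
\[\var(\phi^\top A\phi)\leqslant\sum_i\e\big(2\ip{A\phi}{D_i}+D_i^\top AD_i\big)^2\leqslant C/n.\]
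So $\phi$, and hence $\phi^+$, satisfies (A).

Write $w=(a,w^+)$ and $[a]=\|\ip{\phi^-}a\|_2$. Let $\wh\Lambda(a)$ be the minimum of $\wh L(a,w^+)$ over $w^+$. Let $\Lambda(a)$ be the minimum of $\cF((a,\mu^+),T)$ over $\mu^+$ and $T$. Both functions are convex. Apply Theorem \ref{th1} to $\phi^+$, the label $(X,y)$ and the loss shifted by $\ip{\phi^-}a$. It shows that
\begin{equation}\label{point}
\wh\Lambda(a)-\Lambda(a)\to0\quad\text{in probability, for every nonrandom sequence with }[a]\leqslant C.
\end{equation}
The assumptions on $y$ and $\ell_0$ give $\e[\ell(h,y)|X]\geqslant c|h|-C$. By hypercontractivity,
\[M((a,\mu^+),\alpha(T),\beta(T))\geqslant c[a]-C-C(|\mu^+|+|T|)/\sqrt N,\]
and therefore $\Lambda(a)\geqslant c[a]-C$. So the minimizer $a_*$ of $\Lambda$ satisfies $[a_*]\leqslant C$. Moreover, $\Lambda\geqslant\cL+1$ on the boundary of the ball $\mathcal B=\{[a-a_*]\leqslant r\}$, for a large fixed $r$.

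We claim that
\begin{equation}\label{unif}
\sup_{a\in\mathcal B}\big(\Lambda(a)-\wh\Lambda(a)\big)_+\to0\quad\text{in probability.}
\end{equation}
By \eqref{sym}, $\Gamma=\sup_{[a]\leqslant1}N^{-1}\sum_k|\ip{\phi_k^-}a|$ has bounded mean. Apart from the common term $|a|^2/(2N)$, the functions $\wh\Lambda$ and $\Lambda$ are Lipschitz in $[\,\cdot\,]$, with constants $C\Gamma$ and $C$. Fix $L>0$. On the event $\{\Gamma\leqslant L\}$, the optimal $w^+$ satisfies $|w^+|^2\leqslant C_LN$ for all $a\in\mathcal B$. Let $\wh\Lambda_L(a)\geqslant\wh\Lambda(a)$ be the minimum under this constraint. By \eqref{point} and $\ell\geqslant0$, we have $\e\wh\Lambda_L(a)\geqslant\Lambda(a)-o(1)$ uniformly on $\mathcal B$.

We use Corollary 3 of \cite{BLM}. Let $Y_k'$ be the value of a statistic $Y$ after the $k$-th observation is resampled. If $\sum_k\e[(Y_k'-Y)_+^2\,|\,\text{sample}]\leqslant v$ almost surely, then $\p(Y<\e Y-t)\leqslant e^{-t^2/(4v)}$. For $Y=\wh\Lambda_L(a)$, the difference $Y_k'-Y$ is at most $1/N$ times the loss of the old minimizer at the new observation, because $\ell\geqslant0$. So we may take $v=C_L'/N$. For fixed $\varepsilon$, the ball $\mathcal B$ has an $\varepsilon$-net of size $e^{o(N)}$. A union bound proves \eqref{unif} on $\{\Gamma\leqslant L\}$, and $L$ is arbitrary.

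By \eqref{point} at $a_*$, \eqref{unif} and convexity, the minimizer $\wh a$ of $\wh\Lambda$ lies in $\mathcal B$ with probability $1-o(1)$. The same relations give \eqref{val} and $\Lambda(\wh a)=\cL+o_\p(1)$.

\begin{lemma}\label{stab}
If $\ell_0$ is strictly convex and $\Lambda(a)-\cL\to0$ for a nonrandom sequence $a$, then $[a-a_*]\to0$.
\end{lemma}

The proof is in the Supplementary Material. For strictly convex $\ell_0$, we obtain $[\wh a-a_*]\to0$ in probability. Since $\Gamma=O_\p(1)$, the vector $\wh w^+$ minimizes $\wh L(a_*,\cdot)$ up to $o_\p(1)$. By strong convexity, it lies within $o_\p(\sqrt N)$ of the exact minimizer. Theorem \ref{th1}, applied as in \eqref{point} with $a=a_*$, now gives \eqref{score}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Wagner and Welzl \cite{WW} proved that, if $x$ has a density, then $0$ lies in the hull with probability at most $\p({\rm Bin}(N-1,1/2)\geqslant p)$. Being an interior point is an open condition. So, by adding vanishing Gaussian noise, the same bound holds for the interior of the hull and any law of $x$. This settles the case $\rho>1/2$. Let $\rho<1/2$.

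\begin{lemma}\label{ell1}
For every $\tau>0$ there is $c_0>0$ such that, with probability at least $1-\tau-o(1)$, the function $Q(\theta)=N^{-1}\sum_k(|\ip{x_k}\theta|\wedge1)$ is at least $c_0$ on the unit sphere.
\end{lemma}

The proof is in the Supplementary Material. Take $\lambda=c_0$ and the convex loss $\ell(h)=Lh_--(h_+\wedge1)$, where $L\geqslant1$. If $0$ is not an interior point of the hull, some unit vector $\theta$ has $\ip{x_k}\theta\geqslant0$ for all $k$. On the event of Lemma \ref{ell1}, this gives $\min\wh L\leqslant-c_0/2$. By Theorem \ref{th1}, it remains to choose $L$ so that $\cL\geqslant0$.

Since $\e x=0$, conditioning on $Z$ shows that we may take $m=0$ in \eqref{iso}. Clearly, $\e(\alpha Z+\xi)_+\leqslant2\alpha$. For $\eta=Z_-\wedge r$, we have $\|\eta\|_2^2\leqslant1/2$ and
\[r\,\e(\alpha Z+\xi)_-\geqslant-\e[\eta(\alpha Z+\xi)]\geqslant\alpha\big(\e[\eta Z_-]-\sqrt{p/(2N)}\,\big).\]
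As $r\to\infty$, $\e[\eta Z_-]\to1/2>\sqrt{\rho/2}$. Hence $\e(\alpha Z+\xi)_-\geqslant c\alpha$ for large $N$, and any $L\geqslant2/c$ will do.
\end{proof}

\section*{Supplementary material}

\begin{proof}[Proof of Lemma \ref{red}]
Subtracting $\ell(0,y)$ from the loss shifts $\cF$ by $\e\ell(0,y)$ and $\wh L$ by $\e\ell(0,y)+o_\p(1)$. So we may assume that $\ell(0,y)=0$. By \eqref{sym} and (B), the minimizers of $\wh L$ and $\cF$ have norms $O_\p(\sqrt N)$ and $O(\sqrt N)$. Both objectives are strongly convex with modulus $1/N$. Suppose that two versions of either objective differ by at most $\varepsilon$ at the two minimizers. Then the minima differ by at most $\varepsilon$, and the minimizers by at most $2\sqrt{\varepsilon N}$. This changes the expectations in \eqref{score} by at most $C\sqrt\varepsilon$.

To smooth the loss, replace $\ell(h,y)$ by $\e_\eta\ell(h+\varepsilon\eta,y)$, where $\eta$ has the logistic density $q$. The loss changes by at most $C\varepsilon$. The second derivative of the original loss is a positive measure of bounded mass, and $|q'|,|q''|\leqslant q$. So, after recentring at $0$, the new loss satisfies \eqref{smooth} with constants depending on $\varepsilon$. We let $\varepsilon\to0$ after $N\to\infty$.

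It remains to truncate $\phi$. By (A), $|\phi|^2-\tr\,\Sigma\to0$ in probability. This variable is centred and bounded below, so it also converges in $L_1$. Thus $\tau=\e|\phi|^2{\bf1}(E_0)\to0$, where $E_0=\{|\phi|^2>\tr\,\Sigma+1\}$. If $\tau=0$, there is nothing to do. Otherwise, let $E$ be the union of $E_0$ and an independent event of probability $\tau$. Then $\tau\leqslant\p(E)\leqslant2\tau$, and the matrix $\Sigma_E=\e[\phi\phi^\top|E]$ has bounded trace. On $E$, replace $\phi$ by an eigenvector of $\Sigma_E$ of length $\sqrt{\tr\,\Sigma_E}$, drawn with probability proportional to its eigenvalue.

The new vector $\tilde\phi$ is bounded, has the same $\Sigma$ and satisfies (A). The difference $\zeta=\phi-\tilde\phi$ vanishes off $E$, so $\e|\zeta|^2\to0$ and $\sup_{|v|\leqslant1}\e|\ip\zeta v|=o(N^{-1/2})$. By \eqref{sym}, passing from $\phi$ to $\tilde\phi$ changes $\wh L$ by $o_\p(1)$, uniformly on balls of radius $O(\sqrt N)$. On such balls, $\cF$ and the expectations in \eqref{score} change by $o(1)$. The first paragraph completes the proof.
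\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Let $(\mu_0,T_0)=(\mu_*,T_*)$, and let $(\mu_1,T_1)$ attain $\Lambda(a)$. Put $\alpha_i=\alpha(T_i)$ and $\beta_i=\beta(T_i)$, and choose $\xi_i$ attaining $M(\mu_i,\alpha_i,\beta_i)$ up to $o(1)$. Since $\Lambda(a)\geqslant c[a]-C$, the variables $U_i=\ip\phi{\mu_i}+\alpha_iZ+\xi_i$ are bounded in $L_2$. By strong convexity, $|\mu_0-\mu_1|^2+|T_0-T_1|^2=o(N)$. So $\alpha_0-\alpha_1$, $\beta_0-\beta_1$ and $\|\ip{\phi^+}{\mu_0^+-\mu_1^+}\|_2$ tend to $0$.

Let $\bar\mu$ and $\bar\xi$ be the midpoints, and put
\[\Theta=\frac{\ell(U_0)+\ell(U_1)}2-\ell\Big(\frac{U_0+U_1}2\Big)\geqslant0.\]
Then
\[V:=\e\ell(\ip\phi{\bar\mu}+\alpha_0Z+\bar\xi)+\frac{|\bar\mu|^2+|T_0|^2}{2N}\leqslant\cL-\e\Theta+o(1).\]
As $\|\bar\xi\|_2\leqslant\beta_0+o(1)$, we also have $V\geqslant\cL-o(1)$. Thus $\e\Theta\to0$, and strict convexity gives $U_0-U_1\to0$ in probability.

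Suppose that $\|\xi_0-\xi_1\|_2\geqslant c$ along a subsequence. By the parallelogram law, $\beta_0$ is then bounded away from $0$, and $\|\bar\xi\|_2\leqslant t\beta_0$ for some fixed $t<1$ and all large $N$. Since $M$ is nondecreasing in $\alpha\geqslant0$,
\[\cF(\bar\mu,tT_0)\leqslant V-(1-t^2)\frac{|T_0|^2}{2N}.\]
But $|T_0|^2/N\geqslant\beta_0^2/K(1)$, which contradicts the minimality of $\cL$. Hence $\|\xi_0-\xi_1\|_2\to0$, and so $\ip{\phi^-}{a-a_*}\to0$ in probability. This variable is bounded in $L_4$ by hypercontractivity, so it tends to $0$ in $L_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ell1}]
Put $W=N^{-1}\sum_{k\leqslant N/2}x_kx_k^\top$. Under (A), the empirical spectral distribution of $2W$ converges almost surely to the MP law with parameter $2\rho<1$ \cite[Theorem 2.1]{Y}. So $W$ has $o(N)$ eigenvalues below some constant $c_1>0$.

Fix a small $\varepsilon>0$. For a set $I$ of at most $\varepsilon N$ indices, let $W_I$ be $W$ with the corresponding summands deleted. Let $E_I$ be the span of the eigenvectors of $W_I$ with eigenvalues below $c_1$. By interlacing, $\dim E_I\leqslant2\varepsilon N$ for large $N$. Let $\mathcal N$ be a union of $\sqrt\varepsilon$-nets of the unit spheres of all the $E_I$. It depends only on the first half of the sample, and it can be chosen with $|\mathcal N|\leqslant\exp(CN\varepsilon\ln(1/\varepsilon))$.

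The moment assumptions give $\e(|\ip xv|\wedge1)\geqslant c_2>0$ for all unit vectors $v$. Apply Hoeffding's inequality to the second half of the sample. For small $\varepsilon$, a union bound shows that $Q\geqslant c_2/4$ on $\mathcal N$ with probability $1-o(1)$. By \eqref{sym}, $Q$ is $(C/\tau)$-Lipschitz with probability at least $1-\tau$.

Suppose that these events hold and that $Q(\theta)\leqslant\varepsilon$ for a unit vector $\theta$. The set $I=\{k\leqslant N/2:|\ip{x_k}\theta|>1\}$ has at most $\varepsilon N$ elements, and $\theta^\top W_I\theta\leqslant\varepsilon$. So $\theta$ lies within $\sqrt{\varepsilon/c_1}$ of $E_I$, and hence within $C\sqrt\varepsilon$ of $\mathcal N$. Then $Q(\theta)\geqslant c_2/4-C\sqrt\varepsilon/\tau$, which exceeds $\varepsilon$ when $\varepsilon$ is small enough. This contradiction proves the lemma with $c_0=\varepsilon$.
\end{proof}

\end{document}
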